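\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}\newcommand{\sG}{\mathscr{G}}
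\newcommand{\sM}{\mathscr{M}}\newcommand{\sP}{\mathscr{P}}
\newcommand{\ISC}{\mathbb{I}_{\mathrm{SC}}}
\newcommand{\IPhi}{\mathbb{I}_{\Phi}}
\newcommand{\opSC}{\operatorname{SC}}
\newcommand{\opEAE}{\operatorname{EAE}}
\newcommand{\eae}{\operatorname{eae}}
\newcommand{\scr}{\operatorname{sc}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title[Indices of Schur coupled Fredholm operators]{A classification of the index sets of Schur coupled Fredholm operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ter Horst and Laustsen proved that, for a pair of Banach spaces $(\cX,\cY)$ and an integer $k$, Schur coupling (SC) of Fredholm operators of index~$k$ either never occurs or coincides with equivalence after extension (EAE). They conjectured that the integers for which it occurs form a subgroup of~$\Z$.

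We disprove this conjecture and determine all the sets that arise: they are exactly the non-empty unions of subgroups of~$\Z$. The groups of Fredholm indices on $\cX$ and on $\cY$ can be prescribed at the same time, subject only to containing the given set, and the spaces can be chosen reflexive and projectively incomparable, over either scalar field.

We also find two operators on a single reflexive space which are EAE but not SC. Hence the coincidence of the two relations for Fredholm operators does not imply their coincidence for all operators. The proofs combine homotopy obstructions with a version of the Gowers--Maurey construction for algebras of band matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent
Equivalence after extension (EAE) and Schur coupling (SC) are ways of transferring a problem about one operator to another operator. They grew out of the coupling method for integral equations~\cite{BGK84}. Bart and Tsekanovski\u{\i}~\cite{BT94} showed that SC implies EAE and asked about the converse. It holds on Hilbert spaces~\cite{tHR13,T14}, but Ter Horst, Messerschmidt, Ran and Roelands~\cite{tHMRR19} found Fredholm operators on $\ell_p$ and~$\ell_q$ for which it fails. Ter Horst and Laustsen~\cite{tHL} then reduced the question for Fredholm operators to the determination of a set of integers attached to the two spaces. The purpose of this paper is to describe all possibilities for that set.

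We use the notation of~\cite{tHL}. The scalar field $\K$ is $\R$ or~$\C$, and every result is valid for both. We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and $\T$ for the unit circle. Operators are bounded and linear, and $\sB(\cX,\cY)$ is the space of operators from $\cX$ to~$\cY$. The index of a Fredholm operator is the dimension of its kernel minus the codimension of its range, and $\Phi_k(\cX)$ is the set of Fredholm operators of index~$k$ on~$\cX$.

\begin{defn}
Two operators $U\in\sB(\cX)$ and $V\in\sB(\cY)$ are called:
\begin{enumerate}
\item \emph{equivalent after extension} if $U\oplus I_{\cX'}=E(V\oplus I_{\cY'})F$ for some Banach spaces $\cX'$, $\cY'$ and some isomorphisms $E$, $F$;
\item \emph{Schur coupled} if $U=A-BD^{-1}C$ and $V=D-CA^{-1}B$ for some invertible $A\in\sB(\cX)$, $D\in\sB(\cY)$ and some $B\in\sB(\cY,\cX)$, $C\in\sB(\cX,\cY)$.
\end{enumerate}
\end{defn}

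Let $\opEAE_k(\cX,\cY)$ and $\opSC_k(\cX,\cY)$ consist of the pairs in $\Phi_k(\cX)\times\Phi_k(\cY)$ that are EAE and SC, respectively, and put
\[
\IPhi(\cX)=\{k\in\Z:\Phi_k(\cX)\ne\emptyset\},\qquad
\ISC(\cX,\cY)=\{k\in\Z:\opSC_k(\cX,\cY)\ne\emptyset\}.
\]
Our starting point is the following combination of Theorems~1.6 and~4.1, Proposition~3.1, and Lemmas~3.4 and~5.1 of~\cite{tHL}.

\begin{thm}[Ter Horst and Laustsen]\label{T:tHL}
Let $\cX$ and $\cY$ be Banach spaces and $k\in\Z$.
\begin{enumerate}
\item\label{tHL1} $\IPhi(\cX)$ is a subgroup of $\Z$, and $\opEAE_k(\cX,\cY)\ne\emptyset$ if and only if $k\in\IPhi(\cX)\cap\IPhi(\cY)$.
\item\label{tHL2} $k\in\ISC(\cX,\cY)$ if and only if $I_\cX-ST\in\Phi_k(\cX)$ for some $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$. In this case $\opSC_k(\cX,\cY)=\opEAE_k(\cX,\cY)$.
\item\label{tHL3} $\ISC(\cX,\cY)$ contains $0$ and all integer multiples of each of its elements.
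\end{enumerate}
\end{thm}

Let $\eae(\cX,\cY)$ and $\scr(\cX,\cY)$ denote the least positive elements of $\IPhi(\cX)\cap\IPhi(\cY)$ and $\ISC(\cX,\cY)$, respectively, or $0$ if there is no such element. Ter Horst and Laustsen conjectured that $\ISC(\cX,\cY)=\scr(\cX,\cY)\Z$ always holds \cite[Remark~1.8]{tHL}. They showed that this amounts to a positive answer to the following question \cite[Corollary~5.4 and Question~5.5]{tHL}.

\begin{quest}\label{Q}
Must $k+l$ belong to $\ISC(\cX,\cY)$ whenever $k$ and $l$ do?
\end{quest}

The answer is positive when one of the spaces contains a complemented copy of its own square \cite[Proposition~5.7 and Remark~5.8]{tHL}. Our main result says that, in general, $\ISC(\cX,\cY)$ obeys no restrictions beyond those already known. Recall that $\cX$ and $\cY$ are \emph{projectively incomparable} if they have no isomorphic infinite-dimensional complemented subspaces.

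\begin{thm}\label{T:main}
The following conditions are equivalent for $\Sigma\subseteq\Z$ and $a,b\in\N_0$:
\begin{enumerate}
\item\label{main1} There are Banach spaces $\cX$ and $\cY$ such that
\begin{equation}\label{eq:main}
\IPhi(\cX)=a\Z,\qquad \IPhi(\cY)=b\Z\qquad\text{and}\qquad \ISC(\cX,\cY)=\Sigma.
\end{equation}
\item\label{main2} $0\in\Sigma\subseteq a\Z\cap b\Z$, and $k\Z\subseteq\Sigma$ for every $k\in\Sigma$.
\item\label{main3} There are projectively incomparable, reflexive Banach spaces $\cX$ and $\cY$ with Schauder bases which satisfy~\eqref{eq:main}.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{T:tHL}, this identifies the indices at which the two relations can differ.

\begin{cor}\label{C:main}
A set $\Lambda\subseteq\Z$ equals $\{k\in\Z:\opSC_k(\cX,\cY)\ne\opEAE_k(\cX,\cY)\}$ for some Banach spaces $\cX$ and $\cY$ if and only if $\Lambda=e\Z\setminus\Sigma$, where $e\in\N_0$ and $\Sigma$ is a non-empty union of subgroups of~$e\Z$.
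\end{cor}

\begin{rem}
The choice $a=b=1$, $\Sigma=2\Z\cup3\Z$ answers Question~\ref{Q} negatively, since $5\notin\Sigma$. The choice $a=b=1$, $\Sigma=\Z\setminus\{\pm1\}$ gives spaces on which EAE and SC agree for Fredholm operators of every index except~$\pm1$. Letting $\Sigma$ run through the unions of groups $p\Z$ with $p$ prime, we obtain continuum many different sets $\ISC(\cX,\cY)$. The two parts of \cite[Theorem~1.11]{tHL}, on projectively incomparable spaces, are the cases $\Sigma=k_0\Z$ with $a=b=k_0$ and with $a=b=1$.
\end{rem}

It is natural to ask whether Fredholm operators detect every difference between EAE and SC. The simplest test case is $\cX=\cY$, where the two relations agree for all Fredholm operators \cite[Proposition~6.1(iv)]{tHMR20}. Our second result shows that they need not agree for other operators. We know of no earlier counterexample on isomorphic spaces.

\begin{thm}\label{T:same}
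There are a reflexive Banach space $\cX$ with a Schauder basis and operators $U,V\in\sB(\cX)$ which are EAE, but not SC.
\end{thm}

\subsection*{Conclusion}
The dichotomy of Ter Horst and Laustsen shows that the three sets in~\eqref{eq:main} govern EAE and SC for Fredholm operators. Theorem~\ref{T:main} lists the possible triples, without any hypothesis on the spaces. Theorem~\ref{T:same} shows that the original question of Bart and Tsekanovski\u{\i} involves further obstructions. We do not know whether the space in Theorem~\ref{T:same} can be isomorphic to its square.

\subsection*{Organization}
In Sections~\ref{S:space} and~\ref{S:density} we build a Banach space whose operators can all be approximated by elements of a prescribed algebra of band matrices. Section~\ref{S:top} contains the topological fact responsible for the failure of additivity. We combine the two in Section~\ref{S:main} to prove Theorem~\ref{T:main}. Theorem~\ref{T:same} is proved in Section~\ref{S:same}.

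\section{A Gowers--Maurey space for an algebra of band matrices}\label{S:space}

\noindent
By a \emph{band matrix} we mean a matrix $A=(a_{s,t})_{s,t\in\N}$ over $\K$ which has finitely many non-zero diagonals and satisfies $|A|_\infty:=\sup|a_{s,t}|<\infty$. Put $\rho(A)=\limsup_n|A^n|_\infty^{1/n}$. This section and the next are devoted to the following result.

\begin{thm}\label{T:GM}
Let $\sA$ be the unital algebra generated by a countable set $\sC$ of band matrices. There are a reflexive Banach space $\cZ$ with a normalized bimonotone basis $(e_n)$ and a seminorm $\tn{\cdot}\le\|\cdot\|$ on $\sB(\cZ)$ with the following properties.
\begin{enumerate}
\item\label{GM1} Each $A\in\sA$ is the matrix of an operator on $\cZ$, and $\lim_n\|G^n\|^{1/n}\le\rho(G)$ for $G\in\sC$.
\item\label{GM2} The seminorm vanishes on finite-rank operators, and for $R,R'\in\sB(\cZ)$,
\[ \limsup_n\|Re_n\|\le\tn{R}\qquad\text{and}\qquad \tn{R'R}\le10\,\tn{R'}\,\tn{R}. \]
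\item\label{GM3} If $\|Rx\|\ge c\|x\|$ on some infinite-dimensional subspace, then $c\le4\tn{R}$.
\item\label{GM4} $\sA$ is $\tn{\cdot}$-dense in $\sB(\cZ)$.
\end{enumerate}
\end{thm}

Gowers and Maurey \cite[Theorem~5]{GM2} proved a theorem of this kind for algebras generated by a ``proper set of spreads''. The seminorm and the overall strategy below are theirs. We use parameters of mixed Tsirelson type~\cite{AD}, in the line of Schlumprecht's space~\cite{Sch}, and the coding of Maurey and Rosenthal~\cite{MR}; see \cite{AT} for these techniques. The algebras that we need are not generated by spreads, so we give a full proof. The main new difficulty is that band matrices do not preserve successive vectors. It is dealt with by Lemma~\ref{L:comm}.

First we record the consequence that makes the theorem useful for index problems.

\begin{cor}\label{C:stab}
For each $F\in\Phi_k(\cZ)$ there is $\delta>0$ such that $F+R\in\Phi_k(\cZ)$ whenever $\tn{R}<\delta$.
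\end{cor}

\begin{proof}
Take $c>0$ such that $\|Fx\|\ge c\|x\|$ on a closed subspace of finite codimension, and let $\tn{R}<c/8$ and $0\le t\le1$. If $F+tR$ were not upper semi-Fredholm, it would have norm at most $c/2$ on some infinite-dimensional subspace \cite[Proposition~2.c.4]{LT}. Then $\|Rx\|\ge c\|x\|/2$ on an infinite-dimensional subspace, contrary to~\ref{GM3}. So $F+tR$ is a path of semi-Fredholm operators, and the index is constant along it.
\end{proof}

We now fix notation. Let $c_{00}$ be the space of finitely supported scalar sequences, with unit vectors $e_n$ and the pairing $f(x)=\sum_nf(n)x(n)$. An interval $E\subseteq\N$, possibly empty or infinite, is identified with its coordinate projection. A list of sets is \emph{successive} if each set lies to the left of all later ones. Vectors are successive if their supports are; zero vectors are allowed. For successive intervals $E_1,\ldots,E_p$ and successive vectors $x_1,\ldots,x_n$,
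\begin{equation}\label{eq:count}
\#\{(r,i):E_rx_i\ne0\}\le n+p,
\end{equation}
because these pairs form a chain in the product order. For a band matrix $A$, put
\[ w(A)=\sum_{d\in\Z}(1+2|d|)\sup_t|a_{t+d,t}|. \]
This norm is submultiplicative and dominates the operator norms on $\ell_1$ and~$\ell_\infty$.

\begin{lem}\label{L:comm}
For a band matrix $A$, successive intervals $E_1,\ldots,E_p$ and $x\in c_{00}$,
\[ \sum_{r=1}^p\|(E_rA-AE_r)x\|_{\ell_1}\le w(A)\max_{|F|\le p}\sum_{t\in F}|x(t)|. \]
\end{lem}

\begin{proof}
We may assume that only the entries $a_{t+d,t}$ are non-zero, for a fixed~$d$. Then $(E_rA-AE_r)e_t$ vanishes unless exactly one of $t$ and $t+d$ lies in $E_r$, in which case its norm is $|a_{t+d,t}|$. The sets $\{t\in E_r:t+d\notin E_r\}$, $1\le r\le p$, are disjoint and have at most $|d|$ elements each. Their union can therefore be covered by $|d|$ sets of size at most~$p$. The same applies to the sets $\{t\notin E_r:t+d\in E_r\}$.
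\end{proof}

For $G\in\sC$ we have $w(G^n)=O(n^2|G^n|_\infty)$, so $w((G/q)^n)\to0$ when $q>\rho(G)$. Hence we can choose $H_1,H_2,\ldots\in\sA$ with $w(H_r)\le2^{-r}$ which include a non-zero multiple of each $G\in\sC$, and a positive power of $G/q$ for each $G\in\sC$ and each rational $q>\rho(G)$. List all words in the $H_r$, including the empty word $I$, as $A_1,A_2,\ldots$. They form a semigroup $\sM$ which spans $\sA$, and
\begin{equation}\label{eq:null}
w(A_k)\le1\quad(k\in\N),\qquad w(A_k)\to0\quad(k\to\infty).
\end{equation}

Define $n_0=3$, and $m_j=n_{j-1}^2$, $n_j=m_j^{m_j}$ for $j\in\N$. Let $\mathbf{Q}$ be the set of vectors in $c_{00}$ whose coordinates have rational real and imaginary parts. Fix an injection $\sigma$ from the set of tuples $(j,f_1,\ldots,f_r)$, with $j$ odd, $r\ge0$ and $f_i\in\mathbf{Q}$, into the even numbers, such that $\sigma(j,f_1,\ldots,f_r)>j$.

Consider a norm on $c_{00}$ lying between $\|\cdot\|_\infty$ and $\|\cdot\|_{\ell_1}$. A \emph{$j$-form} is a functional
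\[ f=m_j^{-1}(f_1+\cdots+f_{n_j}), \]
where $f_1,\ldots,f_{n_j}\in c_{00}$ are successive and have dual norm at most~$1$. It is \emph{admissible} if $j$ is even, or if $j$ is odd and each $f_i$ is a $\sigma(j,f_1,\ldots,f_{i-1})$-form in~$\mathbf{Q}$. Set
\[ N_j(x)=\sup\{|f(AEx)|: f\text{ an admissible $j$-form},\ A\in\sM,\ E\text{ an interval}\}. \]
Forms have coordinates of modulus at most $1$, so $\max\{\|x\|_\infty,\sup_jN_j(x)\}$ is again a norm between $\|\cdot\|_\infty$ and $\|\cdot\|_{\ell_1}$. It increases with the given norm. These norms form a complete lattice, so the Knaster--Tarski theorem provides one for which
\begin{equation}\label{eq:norm}
\|x\|=\max\Bigl\{\|x\|_\infty,\ \sup_jN_j(x)\Bigr\}\qquad(x\in c_{00}).
\end{equation}
Let $\cZ$ be the completion. Since $N_j(Ex)\le N_j(x)$, the sequence $(e_n)$ is a normalized bimonotone basis. Admissible forms have norm at most~$1$. For $p\in\N$, put
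\[ \|x\|_{(p)}=\sup\Bigl\{\sum_{r=1}^p\|E_rx\|:E_1,\ldots,E_p\text{ successive intervals}\Bigr\}. \]
By~\eqref{eq:count}, successive vectors $x_1,\ldots,x_n$ satisfy
\begin{equation}\label{eq:avg}
\|x_1+\cdots+x_n\|_{(p)}\le(n+p)\max_i\|x_i\|.
\end{equation}

\begin{lem}\label{L:basic}
We have $\|A\|\le2$ for $A\in\sM$, and for $x\in c_{00}$,
\begin{equation}\label{eq:basic}
N_j(x)\le\frac3{m_j}\|x\|_{(n_j)}\quad(j\in\N),\qquad
\|x\|\ge\frac1{m_j}\|x\|_{(n_j)}\quad(j\text{ even}).
\end{equation}
\end{lem}

\begin{proof}
Let $A,A'\in\sM$, let $f$ be an admissible form and $E$ an interval. By Lemma~\ref{L:comm},
\[ |f(A'EAx)|\le|f(A'AEx)|+\|(EA-AE)x\|_{\ell_1}\le\|x\|+\|x\|_\infty. \]
Since also $\|Ax\|_\infty\le\|x\|_\infty$, we obtain $\|A\|\le2$. Applying Lemma~\ref{L:comm} again gives $\|Ax\|_{(p)}\le3\|x\|_{(p)}$. Every $j$-form satisfies $|f(y)|\le m_j^{-1}\|y\|_{(n_j)}$, so the first estimate follows. For the second, given successive intervals $E_1,\ldots,E_{n_j}$, take $f_r\in c_{00}$ supported in $E_r$ and norming~$E_rx$.
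\end{proof}

We call successive vectors $x_1,\ldots,x_{n_j}$ a \emph{$j$-RIS} (rapidly increasing sequence) if there are integers $j<l_1<\cdots<l_{n_j}$ such that
\[ \|x_i\|_{(n_{l_i-1})}\le1\qquad\text{and}\qquad \|x_1+\cdots+x_{i-1}\|_{\ell_1}\le m_{l_i}\qquad(1\le i\le n_j). \]

\begin{lem}\label{L:RIS}
Let $x_1,\ldots,x_{n_j}$ be a $j$-RIS with sum $x$.
\begin{enumerate}
\item\label{RIS1} $N_l(x)\le5$ for every $l>j$.
\item\label{RIS2} For every interval $J\subseteq\{1,\ldots,n_j\}$,
\[ \Bigl\|\frac{m_j}{n_j}\sum_{i\in J}x_i\Bigr\|_{(m_j)}\le\frac{3|J|}{n_j}+\frac2{m_j}\le4. \]
\item\label{RIS3} If $N_j(x)\le5$, then $\|x\|\le2n_j/m_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{RIS1}. If $l_i>l$, then $N_l(x_i)\le3/m_l\le3/n_j^2$ by~\eqref{eq:basic}, so these terms contribute at most $1$ in total. If there are other terms, let $i$ be the largest index with $l_i\le l$. Then $N_l(x_i)\le1$, and $N_l(x_1+\cdots+x_{i-1})\le3m_{l_i}/m_l\le3$.

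\ref{RIS2} and \ref{RIS3}. Put $\nu(E)=\#\{i:Ex_i\ne0\}$. Suppose that $\theta\in[0,1]$ satisfies $N_j(Ex)\le\theta\nu(E)+5$ for all intervals~$E$. We claim that
\begin{equation}\label{eq:ind}
\|Ex\|\le\theta_h\nu(E)+5n_{j-1}^h,\qquad\text{where }\theta_h=\max\{\theta,2^{-h}\},
\end{equation}
for all $h\in\N_0$ and all~$E$. For $h=0$ this is the triangle inequality. Assume it for~$h$. For $l<j$, \eqref{eq:basic} and~\eqref{eq:count} give
\[ N_l(Ex)\le\tfrac12\|Ex\|_{(n_{j-1})}\le\tfrac12\bigl(\theta_h(\nu(E)+n_{j-1})+5n_{j-1}^{h+1}\bigr)\le\theta_{h+1}\nu(E)+5n_{j-1}^{h+1}. \]
The same bound holds for $N_j(Ex)$ by assumption, for $N_l(Ex)$ with $l>j$ by~\ref{RIS1}, and trivially for $\|Ex\|_\infty$. The claim now follows from~\eqref{eq:norm}.

Take $h=m_j$. As $m_j\ge9$, we have $2^{-m_j}\le m_j^{-2}$ and $5n_{j-1}^{m_j}=5m_j^{m_j/2}\le n_j/m_j^3$. Under the hypothesis of~\ref{RIS3} we may take $\theta=0$, and~\ref{RIS3} follows. In general we may take $\theta=3/m_j$, by~\eqref{eq:basic} and because $\|x_i\|_{(n_j)}\le1$. Summing~\eqref{eq:ind} over $m_j$ successive intervals, we see that the norm in~\ref{RIS2} is at most
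\[ \frac{m_j}{n_j}\Bigl(\frac3{m_j}(|J|+m_j)+\frac{n_j}{m_j^2}\Bigr)\le\frac{3|J|}{n_j}+\frac2{m_j}.\qedhere \]
\end{proof}

Let $B_p=\{x\in c_{00}:\supp x\subseteq[p,\infty),\ \|x\|_{(p)}\le1\}$. These sets decrease, and we define
\[ \tn{R}=\lim_{p\to\infty}\sup_{x\in B_p}\|Rx\|\qquad(R\in\sB(\cZ)). \]
A sequence $(x_p)$ with $x_p\in B_p$ for all $p$ is called a \emph{test sequence}. Its subsequences are test sequences too. A $j$-RIS can be built recursively by taking each term to be any element of $B_p$, with $p$ sufficiently large in terms of $j$ and the earlier choices.

\begin{lem}\label{L:weak}
Test sequences are weakly null, and $\cZ$ is reflexive.
\end{lem}

\begin{proof}
Suppose that $\phi\in\cZ^*$ and $|\phi(x_p)|\ge\delta>0$ along a test sequence. After multiplying by scalars of modulus one, $\phi(x_p)\ge\delta$. Extracting a $j$-RIS and using Lemma~\ref{L:RIS}\ref{RIS2}, we get $\delta m_j\le4\|\phi\|$ for every $j$, which is impossible.

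If $(u_i)$ is a normalized block sequence, then the vectors $(u_{p+1}+\cdots+u_{2p})/(2p)$ form a test sequence by~\eqref{eq:avg}. So no functional satisfies $\inf_i\phi(u_i)>0$, and the basis is shrinking. It is boundedly complete by the lower estimate in~\eqref{eq:basic}, since $n_j/m_j\to\infty$. James' theorem \cite[Theorem~1.b.5]{LT} gives reflexivity.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:GM}\ref{GM1}--\ref{GM3}}]
\ref{GM1}. Boundedness follows from Lemma~\ref{L:basic}. If $q>\rho(G)$ is rational, some $(G/q)^n$ lies in $\sM$ together with all its powers. Hence the spectral radius of $G$ is at most~$q$.

\ref{GM2}. The first two assertions hold because test sequences are weakly null and $e_n\in B_n$. For the last, take $\alpha<\tn{R'R}$, $\beta>\tn{R}$ and $\beta'>\tn{R'}$. Choose $p$ such that $\|Rx\|\le\beta$ and $\|R'x\|\le\beta'$ on $B_p$, and an even $j$ with $m_j\ge p$. Let $\eta>0$. There is a test sequence on which $\|R'Rx\|>\alpha$, and its images under $R$ and $R'R$ are weakly null. We can therefore extract from it a $j$-RIS $(x_i)$, and find successive vectors $(u_i)$ and successive vectors $(v_i)$, all supported in $[p,\infty)$, with
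\[ \|Rx_i-u_i\|<\eta\qquad\text{and}\qquad\|R'Rx_i-v_i\|<\eta. \]
Put $u=(m_j/n_j)\sum u_i$ and $v=(m_j/n_j)\sum v_i$. Split $\{1,\ldots,n_j\}$ into $m_j$ intervals $J$ of equal length. By Lemma~\ref{L:RIS}\ref{RIS2}, $(m_j/n_j)\sum_{i\in J}x_i\in(5/m_j)B_p$, so $(m_j/n_j)\sum_{i\in J}u_i$ has norm at most $5\beta/m_j+\eta$. Thus $\|u\|_{(p)}\le10\beta+2m_j\eta$ by~\eqref{eq:avg}. On the other hand, $\|v\|\ge\alpha-\eta$ by~\eqref{eq:basic}. Consequently
\[ \alpha-\eta\le\|R'u\|+\|v-R'u\|\le\beta'(10\beta+2m_j\eta)+m_j\eta(1+\|R'\|). \]
Letting $\eta\to0$ gives $\alpha\le10\beta\beta'$.

\ref{GM3}. Let $0<c'<c$. By the principle of small perturbations \cite[Section~1.a]{LT}, there is a normalized block sequence $(u_i)$ on whose span $\|Rx\|\ge c'\|x\|$. Fix $p\ge2$. The span of $\{u_i:i\ge p\}$ contains successive vectors $z_1,\ldots,z_p$ whose sum $z$ satisfies $\|z\|>(p/2)\max\|z_i\|$. Indeed, otherwise induction shows that each sum of $p^s$ consecutive vectors $u_i$, $i\ge p$, has norm at most $(p/2)^s$. For $s=m_j\ge p$ with $j$ even, \eqref{eq:basic} bounds this norm from below by $p^s/m_j$, a contradiction. Now $z/(4\|z\|)\in B_p$ by~\eqref{eq:avg}. Hence $\tn{R}\ge c'/4$.
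\end{proof}

\section{Density of the band matrices and the proof of Theorem~\ref{T:GM}\ref{GM4}}\label{S:density}

\noindent
We argue by contradiction. If~\ref{GM4} fails, then after scaling there is $T\in\sB(\cZ)$ such that
\begin{equation}\label{eq:far}
\tn{T-A}\ge1\qquad(A\in\sA).
\end{equation}
The first step is to distinguish $T$ from finitely many of the $A_k$ by means of one vector and one functional.

\begin{lem}\label{L:pair}
For every sufficiently large even $l$ and every $q\in\N$, there is a vector $x$, equal to $m_l/n_l$ times the sum of an $l$-RIS, and there are infinitely many $l$-forms $f\in\mathbf{Q}$, such that $x$ and $f$ are supported in $[q,\infty)$ and
\begin{equation}\label{eq:pair}
|f(Tx)-1|<1/m_l,\qquad |f(A_kx)|<1/m_l\quad(1\le k\le l).
\end{equation}
\end{lem}

\begin{proof}
Let $D\subseteq\K^{l+1}$ be the set of all limits
\[ \lim_{n\to\infty}\bigl(g_n(Ty_n),g_n(A_1y_n),\ldots,g_n(A_ly_n)\bigr), \]
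where $(y_n)$ is a test sequence and $g_n\in c_{00}$ is a functional of norm at most $1$ supported in $[n,\infty)$. This set is balanced, and it is closed by a diagonal argument. The coordinates of its points are bounded by $K=\max\{\|T\|,2\}$.

Let $R=c_0T+\sum_{k=1}^lc_kA_k$, and take a test sequence with $\|Ry_n\|\to\tn{R}$. Since $(Ry_n)$ is weakly null, after passing to a subsequence we can find $g_n$ as above with $g_n(Ry_n)\to\tn{R}$. Hence, by~\eqref{eq:far},
\[ \max_{d\in D}\Bigl|\sum_{k=0}^lc_kd_k\Bigr|\ge\tn{R}\ge|c_0|. \]
The separation theorem shows that $(1,0,\ldots,0)$ lies in the convex hull of~$D$. By Carath\'eodory's theorem, it is a convex combination of at most $2l+3$ points of~$D$. Rounding the coefficients to multiples of $1/n_l$, we obtain $d^1,\ldots,d^{n_l}\in D$ whose average differs from $(1,0,\ldots,0)$ by at most $(2l+3)K/n_l$ in each coordinate. This is less than $1/m_l$ if $l$ is large, independently of~$q$.

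Now choose $(y_i,g_i)$, $1\le i\le n_l$, recursively and far out in the sequences that define~$d^i$. The chosen vectors come from weakly null sequences and the functionals from weak$^*$ null ones. So we can arrange that $(y_i)$ is an $l$-RIS, that the $g_i$ are successive, and that all are supported in $[q,\infty)$. We can also make $(g_i(Ty_i),g_i(A_1y_i),\ldots,g_i(A_ly_i))$ as close to $d^i$ as we wish, and $g_i(Ry_{i'})$ as small as we wish for $i\ne i'$ and $R\in\{T,A_1,\ldots,A_l\}$. Then $x=(m_l/n_l)\sum y_i$ and $f=m_l^{-1}\sum g_i$ satisfy~\eqref{eq:pair}.

The inequalities are strict, so we may replace each $g_i$ by a nearby element of $\mathbf{Q}$ of norm less than $1$, without enlarging its support. Adding small rational multiples of a distant unit vector to the last $g_i$ gives infinitely many choices of~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:GM}\ref{GM4}}]
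Let $j$ be odd and so large that Lemma~\ref{L:pair} applies to all even $l>j$. We choose $x_i$ and $f_i$ for $1\le i\le n_j$ recursively, by applying the lemma with $l=l_i:=\sigma(j,f_1,\ldots,f_{i-1})$. By Lemma~\ref{L:RIS}\ref{RIS2}, $\|x_i\|_{(m_{l_i})}\le4$. Since the basis is shrinking, taking $q$ large at each stage ensures that $(x_i)$ and $(f_i)$ are successive and that
\[ |f_i(Tx_{i'})|\le1/(4n_j)\qquad(i\ne i'). \]
Once $x_i$ is fixed, there are infinitely many choices of $f_i$, and $\sigma$ is injective. Using~\eqref{eq:null}, we may therefore make $l_{i+1}=\sigma(j,f_1,\ldots,f_i)$ so large that
\[ l_{i+1}>l_i,\qquad m_{l_{i+1}}\ge\|x_1+\cdots+x_i\|_{\ell_1},\qquad w(A_k)\|x_i\|_{\ell_1}\le1/n_j\quad(k>l_{i+1}). \]
Then $(x_i/4)$ is a $j$-RIS. The last condition and~\eqref{eq:pair} give
\begin{equation}\label{eq:diag}
|f_i(A_kx_i)|\le1/n_j\qquad\text{unless }l_i<k\le l_{i+1}.
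\end{equation}
Put $x=\sum x_i$. The functional $f=m_j^{-1}\sum f_i$ is an admissible $j$-form, so
\begin{equation}\label{eq:lower}
\|Tx\|\ge|f(Tx)|\ge\frac1{m_j}\Bigl(\frac{3n_j}4-\frac{n_j}4\Bigr)=\frac{n_j}{2m_j}.
\end{equation}

Next we estimate $N_j(x)$. Let $f'=m_j^{-1}\sum f'_r$ be an admissible $j$-form, put $l'_r=\sigma(j,f'_1,\ldots,f'_{r-1})$, and fix $k\in\N$ and an interval~$E$. We have
\[ |f'_r(A_kEx_i)|\le N_{l'_r}(x_i)\le4. \]
If $l'_r<l_i$, then $N_{l'_r}(x_i)\le12/m_{l'_r}\le12/n_j^2$ by~\eqref{eq:basic}. If $l'_r>l_i$, then $N_{l'_r}(x_i)\le5m_{l_i}/n_{l_i}\le5/n_j^2$ by Lemma~\ref{L:RIS}\ref{RIS1}. So the pairs $(r,i)$ with $l'_r\ne l_i$ contribute at most $12$ to $\sum_{r,i}|f'_r(A_kEx_i)|$.

If $l'_r=l_i$, the injectivity of $\sigma$ forces $r=i$ and $f'_s=f_s$ for $s<i$. Hence $f'_i=f_i$ for all such $i$ except possibly the largest. Moreover, $Ex_i\in\{0,x_i\}$ for all but two values of $i$, and the exception in~\eqref{eq:diag} occurs for at most one. Thus all but four of the terms with $l'_r=l_i$ are at most $1/n_j$, and together these terms contribute at most~$17$.

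It follows that $N_j(x)\le29/m_j$. Lemma~\ref{L:RIS}\ref{RIS3}, applied to $(x_i/4)$, yields $\|x\|\le8n_j/m_j^2$. By~\eqref{eq:lower}, $\|T\|\ge m_j/16$. This is false for large~$j$.
\end{proof}

\section{The key topological lemma}\label{S:top}

\noindent
In this section we study a commutative model of the condition in Theorem~\ref{T:tHL}\ref{tHL2}. Put
\[ \Delta=\{(s,t)\in\C^2:|s|\le1,\ |t|\le2,\ |1-st|=1\}, \]
and write $0$ for the point $(0,0)$. The compact set $\Delta$ is path-connected. Indeed, if $s\ne0$, then $t=(1-e^{i\vartheta})/s$ with $|\vartheta|\le\pi$, and shrinking $\vartheta$ to $0$ leads within $\Delta$ to $(s,0)$; and the points with $st=0$ are joined to $0$ by segments. The circle acts on $\Delta$ by $\lambda\cdot(s,t)=(\lambda s,\bar\lambda t)$, and coordinatewise on powers of~$\Delta$.

Let $\theta\colon\Delta^r\to\C\setminus\{0\}$ be continuous. Denote by $d_j(\theta)$ the winding number of $\theta$ when the $j^{\text{th}}$ variable runs through the loop $z\mapsto(1,1-z)$, $z\in\T$, and the others are fixed. By path-connectedness, it does not matter where they are fixed. Since $\pi_1(\T^r)=\Z^r$,
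\begin{equation}\label{eq:wind}
\wind\Bigl(z\mapsto\theta\bigl((1,1-z^{k_1}),\ldots,(1,1-z^{k_r})\bigr)\Bigr)=\sum_{j=1}^rd_j(\theta)k_j\qquad(k_1,\ldots,k_r\in\Z).
\end{equation}

\begin{lem}\label{L:top}
Let $\phi,\psi\colon\Delta^r\to\C$ be continuous functions such that
\[ \phi(\lambda\cdot\omega)=\lambda\phi(\omega)\quad\text{and}\quad\psi(\lambda\cdot\omega)=\bar\lambda\psi(\omega)\qquad(\lambda\in\T,\ \omega\in\Delta^r). \]
If $\theta=1-\phi\psi$ has no zeros, then at most one of $d_1(\theta),\ldots,d_r(\theta)$ is non-zero.
\end{lem}

\begin{proof}
Setting the other variables equal to $0$, we may assume that $r=2$. Suppose that $d_1=d_1(\theta)$ and $d_2=d_2(\theta)$ are both non-zero.

For $x,\tau\in[0,1]$, put $s_\tau(x)=\max\{\tau,\sqrt{\sin\pi x}\}$ and
\[ c_\tau(x)=\bigl(s_\tau(x),(1-e^{2\pi ix})/s_\tau(x)\bigr), \]
where $0/0=0$. The second coordinate has modulus at most $2\sqrt{\sin\pi x}$, so this is a homotopy of loops in~$\Delta$. It joins $c_1(x)=(1,1-e^{2\pi ix})$ to a loop $c=c_0$ with $c(0)=c(1)=0$.

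Parametrize the unit sphere $S^2\subseteq\C\times\R$ by $[\lambda,x]=(\lambda\sin\pi x,\cos\pi x)$, for $\lambda\in\T$ and $x\in[0,1]$. The circle acts on $S^2$ by rotating the first coordinate. The map
\[ \iota\colon S^2\times[0,1]\to\Delta^2,\qquad\iota([\lambda,x],y)=(\lambda\cdot c(x),c(y)), \]
is well defined and continuous, and it is equivariant for $y=0$ and for $y=1$. Call the four points with $x,y\in\{0,1\}$ \emph{corners}. At the corners $\iota=(0,0)$, so $\phi\circ\iota$ vanishes there. As the domain is simply connected, $\theta\circ\iota=e^{2\pi ih}$ for a continuous function $h$ that vanishes at the corner $x=y=0$. The values of $h$ at the corners are
\[ 0,\qquad d_1,\qquad d_2,\qquad d_1+d_2. \]
Because $d_1d_2\ne0$, the least of them, say $\mu$, is attained at exactly one corner.

Wherever $\phi\circ\iota$ vanishes, $h$ is an integer. Therefore the map
\[ \bigl(\phi\circ\iota,\ \operatorname{Re}h-\mu-\tfrac12\bigr)\colon S^2\times[0,1]\to\C\times\R \]
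has no zeros. Normalizing it gives a homotopy $g_y\colon S^2\to S^2$, $0\le y\le1$. For $y\in\{0,1\}$, the function $\theta\circ\iota$ is rotation invariant, and hence so is $h$, because $\T$ is connected. So $g_0$ and $g_1$ are equivariant. One corner is sent to the south pole and the other three to the north pole. Thus one of $g_0$, $g_1$ sends both poles to the same pole, while the other sends them to different poles.

An equivariant map $g$ has the form $g([\lambda,x])=\lambda\cdot p(x)$, where $p$ is a path in $S^2$ whose endpoints are poles. A homotopy of $p$ with fixed endpoints induces a homotopy of~$g$. Since $S^2$ is simply connected, $p$ can be deformed to a constant path if its endpoints agree, and to a meridian if they do not. So one of $g_0$, $g_1$ is null-homotopic and the other is homotopic to a homeomorphism. This is impossible, because $S^2$ is not contractible.
\end{proof}

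\section{The realization of the index sets and the proof of Theorem~\ref{T:main}}\label{S:main}

\noindent
In Theorem~\ref{T:main}, \ref{main3}$\Rightarrow$\ref{main1} is trivial, and \ref{main1}$\Rightarrow$\ref{main2} follows from the definitions and Theorem~\ref{T:tHL}\ref{tHL3}. For the remaining implication, fix $\Sigma$, $a$ and $b$ as in~\ref{main2}. Write $\Sigma\cap\N_0=\{k_j:j\in\N\}$, allowing repetitions, so that $\Sigma=\bigcup_jk_j\Z$.

Let $\Omega=\Delta^\N$, a connected compact metrizable space. Denote its coordinate functions by $s_j$ and $t_j$, and put $u_j=1-s_jt_j$. Let $\sP$ be the unital $\K$-algebra of complex functions on $\Omega$ generated by all $s_j$, $t_j$ and $u_j^{-1}$. Assign to these generators the degrees $1$, $-1$ and $0$, respectively, and let $\sP_d$ be the span of the monomials of degree~$d$. Then $\phi(\lambda\cdot\omega)=\lambda^d\phi(\omega)$ for $\phi\in\sP_d$. Define a loop in $\Omega$ by
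\[ \Gamma(z)=\bigl((1,1-z^{k_j})\bigr)_{j\in\N}\qquad(z\in\T). \]
For $\phi\in\sP$, the function $\phi\circ\Gamma$ is a Laurent polynomial with coefficients in $\K$, and $u_j\circ\Gamma=z^{k_j}$.

For a Laurent polynomial $p=\sum_dp_dz^d$, let $W_p$ be the Toeplitz matrix given by $(W_px)(n)=\sum_dp_dx(n+d)$, where $x(n)=0$ for $n\le0$. Choose a sequence $(\omega_n)$ in $\Omega$ all of whose tails are dense, and let $D_\phi$ act on complex sequences by $(D_\phi x)(n)=\phi(\omega_n)x(n)$. We regard $\C$ as a vector space over $\K$, with basis $\{1\}$ or $\{1,i\}$. Then
\[ \pi(\phi)=W_{\phi\circ\Gamma}\oplus D_\phi\qquad(\phi\in\sP) \]
acts on sequences with values in $\cW=\K\oplus\C$. The map $\pi$ is linear and unital. It is multiplicative modulo \emph{finite matrices}, that is, those with finitely many non-zero entries. The Toeplitz part will carry the index. The diagonal part will force the symbol of a Fredholm operator to be invertible on all of~$\Omega$.

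Put $\cV=\cW\oplus\cW\oplus\K\oplus\K$. Identify the finitely supported $\cV$-valued sequences with $c_{00}$ by listing the coordinates of the first term, then those of the second, and so on. Let $\sA$ consist of all matrices
\begin{equation}\label{eq:A}
\mat{\pi(\phi_{11})&\pi(\phi_{12})&0&0\\ \pi(\phi_{21})&\pi(\phi_{22})&0&0\\ 0&0&W_{p(z^a)}&0\\ 0&0&0&W_{q(z^b)}}+F,
\end{equation}
where $\phi_{11},\phi_{22}\in\sP_0$, $\phi_{12}\in\sP_1$, $\phi_{21}\in\sP_{-1}$, $p$ and $q$ are Laurent polynomials over $\K$, and $F$ is a finite matrix. This is a unital algebra of band matrices of countable dimension. Choose a countable generating set $\sC$ that includes $\pi(s_it_j)$ and $\pi(u_j^{\pm1})$ for all $i,j$, placed in the upper left corner, and let $\cZ$ be the space given by Theorem~\ref{T:GM}.

The projections associated with the four summands of $\cV$ belong to~$\sA$. They decompose $\cZ$ as $\cX_0\oplus\cY_0\oplus\cX_1\oplus\cY_1$, in that order. Set
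\[ \cX=\cX_0\oplus\cX_1\qquad\text{and}\qquad\cY=\cY_0\oplus\cY_1. \]
These spaces are reflexive, and each has a subsequence of $(e_n)$ as a basis. We extend operators between summands by zero to operators on~$\cZ$. Unless stated otherwise, $\pi(\theta)$ acts on $\cX_0$ when $\theta\in\sP_0$.

By Theorem~\ref{T:GM}\ref{GM2} and~\ref{GM4}, an operator between two summands is a $\tn{\cdot}$-limit of the corresponding corners of matrices~\eqref{eq:A} with $F=0$. In particular, for $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$, there are $\phi_n\in\sP_1$ and $\psi_n\in\sP_{-1}$ such that
\begin{equation}\label{eq:ST}
\tn{ST-\pi(\phi_n\psi_n)}\to0.
\end{equation}

\begin{lem}\label{L:index}
\begin{enumerate}
\item\label{ind1} Let $\theta\in\sP_0$. If $\pi(\theta)$ is Fredholm on $\cX_0$ or on $\cY_0$, then $\theta$ has no zeros in $\Omega$, and the index is $\wind(\theta\circ\Gamma)$.
\item\label{ind2} If $W_{p(z^a)}$ is Fredholm on $\cX_1$, then its index lies in $a\Z$. The same holds with $b$ and $\cY_1$ in place of $a$ and~$\cX_1$.
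\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a Laurent polynomial without zeros on~$\T$. A bounded solution of $W_px=0$ eventually satisfies a linear recurrence with no characteristic root on $\T$, so it decays exponentially. The same is true for the transpose $W_{p(1/z)}$. Hence these two kernels are the same in all sequence spaces between $\ell_1$ and~$\ell_\infty$. By the classical Toeplitz index theorem on $\ell_2$ (see~\cite{BS}), the difference of their dimensions is $\wind(p)$; the sign is that for which the left shift $W_z$ has index~$1$. Each of the four summands of $\cZ$, and each of their duals, lies between $\ell_1$ and $\ell_\infty$.

\ref{ind1}. Suppose that $\theta(\omega)=0$, and take a subsequence $\omega_{n_r}\to\omega$. The basis vectors corresponding to $(0,1)\in\cW$ in the positions $n_r$ have no convergent subsequence, while their images under $\pi(\theta)$ tend to~$0$. This cannot happen for a Fredholm operator. So $\theta$ has no zeros, and $D_\theta$ and its transpose are injective. The kernels of $\pi(\theta)$ and of its adjoint are therefore those of $W_{\theta\circ\Gamma}$ and its transpose.

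\ref{ind2}. The Laurent polynomial $p(z^a)$ is non-zero, so $p((rz)^a)$ has no zeros on $\T$ for real $r\ne1$ close to~$1$. Its winding number lies in $a\Z$. The associated operators lie in a finite-dimensional space and converge to $W_{p(z^a)}$ as $r\to1$. They are therefore eventually Fredholm of the same index.
\end{proof}

\begin{prop}\label{P:sets}
The spaces $\cX$ and $\cY$ satisfy~\eqref{eq:main}.
\end{prop}

\begin{proof}
Let $R\in\Phi_k(\cX)$. Applying Corollary~\ref{C:stab} to $R\oplus I_\cY$, we find an operator $\pi(\theta)\oplus W_{p(z^a)}\in\Phi_k(\cX)$. The function $\theta$ depends on finitely many coordinates. By Lemma~\ref{L:index} and~\eqref{eq:wind}, $k$ is a finite integer combination of $a$ and the~$k_j$, so $k\in a\Z$. Conversely, $I_{\cX_0}\oplus W_{z^a}$ has index~$a$. Hence $\IPhi(\cX)=a\Z$, and likewise $\IPhi(\cY)=b\Z$.

Fix $j$, and consider $S=\pi(s_j)\colon\cY_0\to\cX_0$ and $T=\pi(t_j)\colon\cX_0\to\cY_0$. Up to a finite-rank operator, $I_\cX-ST=\pi(u_j)\oplus I_{\cX_1}$. The operator $\pi(u_j^{-1})$ inverts $\pi(u_j)$ modulo finite rank, so $I_\cX-ST$ is Fredholm. Its index is $k_j$ by Lemma~\ref{L:index}. Theorem~\ref{T:tHL}\ref{tHL2}--\ref{tHL3} now gives $\Sigma\subseteq\ISC(\cX,\cY)$.

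Finally, let $k\in\ISC(\cX,\cY)$, and take $S$ and $T$ with $I_\cX-ST\in\Phi_k(\cX)$. Then $I_\cZ-ST\in\Phi_k(\cZ)$. By~\eqref{eq:ST} and Corollary~\ref{C:stab}, there are $\phi\in\sP_1$ and $\psi\in\sP_{-1}$ such that $\pi(1-\phi\psi)\in\Phi_k(\cX_0)$. By Lemma~\ref{L:index}, $\theta=1-\phi\psi$ has no zeros and $k=\wind(\theta\circ\Gamma)$. Regard $\phi$ and $\psi$ as functions on $\Delta^r$ for a suitable~$r$. Then $k=\sum_jd_j(\theta)k_j$ by~\eqref{eq:wind}, and Lemma~\ref{L:top} shows that at most one term is non-zero. Hence $k\in\Sigma$.
\end{proof}

To prove projective incomparability, we exploit the connectedness of~$\Omega$. The connectedness of the circle was used in a similar way in \cite[Theorem~13]{GM2}. Testing $\pi(\theta)$ on the basis vectors corresponding to $(0,1)\in\cW$ and using Theorem~\ref{T:GM}\ref{GM2}, we obtain
\begin{equation}\label{eq:sup}
\sup_\Omega|\theta|\le2\,\tn{\pi(\theta)}\qquad(\theta\in\sP_0).
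\end{equation}

\begin{prop}\label{P:incomp}
The spaces $\cX$ and $\cY$ are projectively incomparable.
\end{prop}

\begin{proof}
Otherwise there are $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$ such that $P=ST$ is a projection of infinite rank. By~\eqref{eq:ST}, $\tn{P-\pi(\theta_n)}\to0$ for some $\theta_n\in\sP_0$ that vanish at the origin of~$\Omega$. By~\eqref{eq:sup} and Theorem~\ref{T:GM}\ref{GM2}, the sequence $(\theta_n)$ converges uniformly, and $\theta_n^2-\theta_n\to0$ uniformly. The limit is a continuous $\{0,1\}$-valued function on a connected space and vanishes at the origin. Thus $\theta_n\to0$ uniformly.

Factor out the operators of seminorm zero from $\sB(\cZ)$, and complete the quotient in the norm $10\,\tn{\cdot}$. The result is a Banach algebra, and we write $[R]$ for the class of~$R$. The map $\theta\mapsto[\pi(\theta)]$ is a homomorphism on $\sP_0$, so the closure $\sG$ of its range is a commutative Banach algebra with an identity. It contains the idempotent $[P]$, which is non-zero by Theorem~\ref{T:GM}\ref{GM3}. Gelfand theory, applied to the complexification if $\K=\R$, provides a continuous unital $\K$-algebra homomorphism $\chi\colon\sG\to\C$ with $\chi([P])=1$. Write $\chi(\theta)$ for $\chi([\pi(\theta)])$.

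We claim that $\chi$ is given on $\sP_0$ by evaluation at a point of~$\Omega$. The entries of $\pi(s_it_j)^n$ are bounded by $2^n$, and those of $\pi(u_j^{\pm1})^n$ by~$1$. So Theorem~\ref{T:GM}\ref{GM1} implies that
\[ |\chi(s_it_j)|\le2\qquad\text{and}\qquad|\chi(u_j)|=1\qquad(i,j\in\N). \]
All $2\times2$ minors of the bounded matrix $(\chi(s_it_j))_{i,j}$ vanish. Hence $\chi(s_it_j)=\alpha_i\beta_j$ for some complex numbers with $\sup_i|\alpha_i|=1$, and then $|\beta_j|\le2$. Since $|1-\alpha_j\beta_j|=|\chi(u_j)|=1$, the point $\omega=((\alpha_j,\beta_j))_j$ lies in~$\Omega$. Evaluation at $\omega$ agrees with $\chi$ on the functions $s_it_j$ and $u_j^{-1}$, which generate~$\sP_0$. This proves the claim.

We conclude that $1=\chi([P])=\lim_n\theta_n(\omega)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:main}} and Corollary~{\normalfont\ref{C:main}}]
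Propositions~\ref{P:sets} and~\ref{P:incomp} establish the remaining implication \ref{main2}$\Rightarrow$\ref{main3}. By Theorem~\ref{T:tHL}, $\opSC_k(\cX,\cY)\ne\opEAE_k(\cX,\cY)$ precisely when $k\in\eae(\cX,\cY)\Z\setminus\ISC(\cX,\cY)$. This gives the necessity in the corollary, and Theorem~\ref{T:main} with $a=b=e$ gives the sufficiency.
\end{proof}

\section{Operators on a single space and the proof of Theorem~\ref{T:same}}\label{S:same}

\noindent
We first find a counterexample among matrix-valued functions and then transfer it to operators. Horv\'ath and Kania~\cite{HK} made a transfer of this kind for a different problem, using an example of Klaja and Ransford~\cite{KR} and the spaces of Motakis~\cite{Mo} whose Calkin algebra is $C(K)$. Here Theorem~\ref{T:GM} supplies the space.

Let $C(SU(3))$ be the algebra of continuous complex functions on $SU(3)$. For $g\in SU(3)$, write
\[ g=\mat{A&b\\ c&d},\qquad g^{-1}\mat{0\\ 1}=\mat{v\\ u}\qquad\text{and}\qquad B=\mat{u&0\\0&1}, \]
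where $A$ is a $2\times2$ block and $u$ is a scalar. All entries are polynomials in the entries of $g$. We have $u=\det A=\bar d$ and $Av+ub=0$, and
\begin{equation}\label{eq:EAE}
\mat{A&0\\0&1}\mat{I_2&0\\ c&1}=g\mat{I_2&0\\0&u}\mat{I_2&v\\0&1}.
\end{equation}
This is the usual passage from matricial coupling to EAE~\cite{BGK84}.

\begin{prop}\label{P:SU3}
There are no $2\times2$ matrices $M$, $N$, $S$, $T$ over $C(SU(3))$, with $M$ and $N$ invertible, such that $AM=I_2-ST$ and $BN=I_2-TS$.
\end{prop}

\begin{proof}
Suppose that such matrices exist. Then $SB=AMSN^{-1}$, so the second column of $S$ is $A$ times a continuous column. The $2\times3$ matrix $\mat{A&b}$ has a continuous right inverse, so every continuous column is a combination of its columns. Consequently
\begin{equation}\label{eq:S}
S=AY+\lambda\mat{b&0}
\end{equation}
for some continuous matrix $Y$ and some $\lambda\in C(SU(3))$. Since $I_2=AM+ST$, the function $\lambda$ has no zeros on the set $L=\{u=0\}$, where $A$ is singular.

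The map $g\mapsto b$ makes $L$ a bundle over $S^3$ with fibre $SU(2)$, so $L$ is a simply connected manifold. Hence $\lambda=e^{h_1}$ on $L$ for a continuous function $h_1$, which we extend to $SU(3)$. Near $L$ the function $\lambda e^{-h_1}$ is close to~$1$. Cutting off its principal logarithm and adding the result to $h_1$, we obtain $h\in C(SU(3))$ with $\lambda=e^h$ on a neighbourhood of~$L$. Thus $\lambda-e^h$ is a continuous multiple of~$u$. As $ub=-Av$, we may change $Y$ so that~\eqref{eq:S} holds with $\lambda=e^h$.

Let $\mathcal{F}$ be the space of complex $2\times4$ matrices of rank~$2$. For $0\le t\le1$, each of
\[ \mat{A&\ tAY+e^{th}\mat{b&0}},\qquad\mat{A+tSTM^{-1}&\ S},\qquad\mat{M^{-1}&\ (1-t)S} \]
defines a map $SU(3)\to\mathcal{F}$. Since $A+STM^{-1}=M^{-1}$, these three homotopies join $\kappa=\mat{A&b&0}$ to $\mat{M^{-1}&0}$. The latter map factors through $GL_2(\C)$, and $\pi_5(GL_2(\C))\cong\pi_5(S^3)$ is finite. So $\kappa$ induces on $\pi_5$ a homomorphism with finite image.

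On the other hand, $\mathcal{F}$ deformation retracts onto the Stiefel manifold of matrices with orthonormal rows. The map $\kappa$ is the inclusion $SU(3)\to SU(4)$, followed by the projection onto the first two rows. The inclusion induces an isomorphism $\pi_5(SU(3))\cong\pi_5(SU(4))\cong\Z$; see~\cite{MT} for these standard groups. The projection is a fibration over the Stiefel manifold with fibre $SU(2)=S^3$, so it has finite kernel on~$\pi_5$. The image of $\kappa_*$ is therefore infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:same}}]
Choose a sequence $(\omega_n)$ in $SU(3)$ all of whose tails are dense. For a complex polynomial $\phi$ in the entries of $g$, let $D_\phi$ be multiplication by $(\phi(\omega_n))$ on complex sequences, viewed as a band matrix over $\K$ as in Section~\ref{S:main}. These matrices form a countably generated unital $\K$-algebra. Let $\cZ$ be the associated space from Theorem~\ref{T:GM}.

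As in~\eqref{eq:sup}, $\sup|\phi|\le2\,\tn{D_\phi}$. By Theorem~\ref{T:GM}\ref{GM2} and~\ref{GM4}, the map $D_\phi\mapsto\phi$ extends to a unital $\K$-algebra homomorphism $\Theta\colon\sB(\cZ)\to C(SU(3))$.

Put $\cX=\cZ\oplus\cZ$, and define $U,V\in\sB(\cX)$ by applying $\phi\mapsto D_\phi$ to the entries of $A$ and $B$, respectively. The factors in~\eqref{eq:EAE} other than the two block diagonal ones have polynomial inverses. Hence, after a permutation of coordinates, \eqref{eq:EAE} shows that $U\oplus I_\cZ=E(V\oplus I_\cZ)F$ for some isomorphisms $E$ and~$F$. So $U$ and $V$ are EAE.

If they were SC, then by \cite[Lemma~4.2]{tHL} there would be $M,N,S,T\in\sB(\cX)$, with $M$ and $N$ invertible, such that $UM=I_\cX-ST$ and $VN=I_\cX-TS$. Applying $\Theta$ entrywise would contradict Proposition~\ref{P:SU3}.
\end{proof}

\end{document}
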